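\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The turnstile mechanism under altimeter errors: sharp bounds on transport across a current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Turnstile lobes computed from altimeter maps describe transport across the Kuroshio current. We determine how much this transport can change when the maps are wrong. The measured flow is aperiodic, and the velocity error has size $\delta$ in $L^m$, $1\le m\le\infty$, with no bound on its gradient. We prove that a transverse lobe persists. Its area changes by an integral of the averaged height error along two measured trajectories, with a remainder of order $\delta^{2m/(m+2)}\log(1/\delta)$. The constants do not grow with the observation window, and the remainder is optimal for every such lobe. The largest change in transport is linear in $\delta$ for $m>2$ and a smaller power of $\delta$, times a logarithm, for $m<2$. Root mean square errors are critical and give $\delta\log^{3/2}(1/\delta)$. For $m\ge2$ we obtain the exact leading constant.
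\end{abstract}

\section{Introduction}

Currents such as the Kuroshio separate waters of different temperature and composition, and exchange across them enters the heat and carbon budgets of the ocean. This exchange is often estimated from satellite altimetry. Altimeter maps miss the smaller eddies and misplace the larger ones, so such estimates need an error bar.

In dynamical systems theory the exchange is described by a turnstile. The unstable manifold of one hyperbolic trajectory crosses the stable manifold of another, and the lobes between them hold the fluid that changes sides \cite{mmp,rlw,mw}. Mendoza, Mancho and Rio \cite{mmr} found this mechanism in altimeter fields of the Kuroshio in the spring of 2003, using the distinguished hyperbolic trajectories (DHTs) of \cite{mm}. They expected their lobes to survive measurement errors, by analogy with structurally stable chaotic saddles, and noted the lack of theorems for aperiodic flows. Structural stability, however, needs an error with a small gradient. An error made of unresolved eddies need not have one.

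Two lines of work bear on this question. The first concerns positions. Haller \cite{haller} gave conditions under which hyperbolic material lines survive velocity errors. Kasz\'as and Haller \cite{kh} found optimal leading order bounds for errors in trajectories; see also \cite{bal20,gmw}. These bounds grow with the stretching of the flow. Estimates for rough fields \cite{cdl} also deteriorate as the time interval grows. The second line, which is closer to ours, concerns areas. A lobe area is a difference of actions \cite{mmp,mos}, and its first variation is a Melnikov integral \cite{mm88}. Melnikov theory has been extended to aperiodic and impulsive perturbations \cite{bal06,bal16,gl}, and the first order flux has been maximised under an energy constraint \cite{bf}. In these perturbation results the spatial derivatives of the perturbation are small together with its size.

In this article we remove all control of the gradient, and we allow errors that are small only in the mean. The true flow may then have no hyperbolic trajectory resembling the measured one. We prove that the turnstile persists and give a formula for its transport (Theorem \ref{t1}). We show that the remainder in this formula cannot be improved (Theorem \ref{t2}). We then find the largest change in transport that an error of size $\delta$ in $L^m$ can cause (Theorem \ref{t3}). On an infinite window its order is
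\[
\delta\quad(m>2),\qquad \delta\log^{3/2}\frac1\delta\quad(m=2),\qquad
\delta^{\frac{2m}{m+2}}\log\frac1\delta\quad(1\le m<2).
\]
The leading term of our formula is an averaged form of the classical Melnikov integral. What is new, to our knowledge, is its validity for such errors uniformly in time, the sharp remainder, and these three laws.

Sections 2 and 3 describe the velocity field, its error and the equations of motion. Section 4 gives the hypotheses on the manifolds and defines transport in the true flow. Section 5 contains the theorems and their proofs, and Section 6 the conclusions.

\section{The altimeter field}

An altimeter map gives a sea surface height $h$ as a function of longitude $\phi$, latitude $\lambda$ and time. The eastward and northward geostrophic velocities are
\[
u_g=-\frac{g}{fR}\frac{\partial h}{\partial\lambda},\qquad
v_g=\frac{g}{fR\cos\lambda}\frac{\partial h}{\partial\phi},
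\]
where $g$ is gravity, $R$ is the radius of the Earth and $f$ is the Coriolis parameter. We regard the measured height $h$ as known and smooth. The true height is $h+h'$, and we know only the size of the error. The fields in \cite{mmr} also contain an Ekman current, although they are treated there as divergence free. We include a small Ekman current in Section \ref{ekman}.

\section{The equations of motion}

Fix a latitude $\lambda_0$ in the current, with Coriolis parameter $f_0$, and set
\[
x_1=R\phi\cos\lambda_0,\qquad x_2=\frac{R\sin^2\lambda}{\sin2\lambda_0}.
\]
Then $dx_1dx_2$ is $f/f_0$ times the area element of the sphere. Areas and norms below refer to these coordinates, in fixed units of length and time. With $\nabla^\perp=(-\partial_2,\partial_1)$, the measured and true motions are exactly
\[
\dot x=u,\qquad \dot x=u+w,\qquad\text{where}\quad
u=\nabla^\perp(gh/f_0),\quad w=\nabla^\perp\eta,\quad \eta=gh'/f_0 .
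\]
Both flows preserve area. Time runs over a window $[t_-,t_+]$ with $t_-<0<t_+$. Either end may be infinite, and $T=\max(|t_-|,t_+)\ge1$.

An \emph{error of size $\delta$} is a continuous field $w=\nabla^\perp\eta$, locally Lipschitz in $x$, such that
\[
\|w(\cdot,t)\|_{L^m(\mathbb R^2)}\le\delta\quad\text{for all }t .
\]
No estimate will depend on its Lipschitz constant. We put
\[
\rho=\delta^{m/(m+2)},\qquad L=\min\{T,\log(1/\delta)\},
\]
with $\rho=\delta$ when $m=\infty$. Let $\bar\eta(x,t)$ be the mean of $\eta(\cdot,t)$ over the disc of radius $\rho$ about $x$. Since $\delta=\rho^{1+2/m}$, H\"older's inequality gives
\begin{equation}\label{holder}
|\nabla\bar\eta|\le\rho,\qquad\text{and}\qquad
\int_E|w|\le C\rho^3\quad\text{whenever }|E|\le C\rho^2 .
\end{equation}

\section{Hyperbolic trajectories and manifolds}

\subsection{The measured lobe}

Let $U_t$, $t\le0$, be a piece of the unstable manifold of the western DHT, and let $S_t$, $t\ge0$, be a piece of the stable manifold of the eastern DHT. We consider a lobe that goes from north to south, and we choose the origin of time during its passage. The other direction is identical.

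\medskip\noindent
(H1) Each of $U_0$ and $S_0$ crosses a smooth open disc $\Omega$ once, cutting it into a northern and a southern part, and has its ends outside $\overline\Omega$. Let $\theta_0$ be the indicator of the part north of $U_0$, and $\xi_0$ that of the part south of $S_0$. In $\overline\Omega$ the curves meet only at two interior points $a(0)$ and $b(0)$, transversally. The lobe $\Lambda=\{\theta_0\xi_0=1\}$ is the region enclosed by the two arcs joining these points.

\medskip
We name the points so that $\Lambda$ lies to the left of $U_0$ traversed from $a$ to $b$. Their measured trajectories are $a(t)$ and $b(t)$. We write $d(t)=|a(t)-b(t)|$ and $A=|\Lambda|$.

\medskip\noindent
(H2) For $t\le0$ there are embeddings $\Phi_t$ of the boxes
\[
Q_t=\{(q,p):\ -r\le q\le D(t)+r,\ |p|\le r\},
\]
smooth in all variables and preserving area and orientation, with $U_t=\Phi_t(\{p=0\})$, $a(t)=\Phi_t(0,0)$ and $b(t)=\Phi_t(D(t),0)$. In these coordinates the measured velocity $(V,P)$ satisfies
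\begin{equation}\label{hyp}
P(q,0,t)=0,\qquad \partial_qV=-\partial_pP\ge\gamma>0 .
\end{equation}
The length $D$, the differential of $\Phi_t$ and its inverse, and the first and second spatial derivatives of $(V,P)$ are bounded by $K$. Where $\Omega$ meets the box, $\theta_0=\one_{p>0}$. For $t\ge0$ the same holds for $S_t$, with $a$ and $b$ exchanged, $\xi_0$ in place of $\theta_0$, and $\partial_qV\le-\gamma$.

\medskip
Condition (\ref{hyp}) is the usual adapted form of hyperbolicity. To see where it comes from, suppose that tangent vectors $\nu$ of $U$ obey $|\nu(s)|\le Ce^{-3\gamma(t-s)}|\nu(t)|$ for $s<t$. The length
\[
\|\nu\|_t=e^{2\gamma(t-t_-)}|\nu(t_-)|+\int_{t_-}^te^{2\gamma(t-s)}|\nu(s)|\,ds
\]
(without the first term if $t_-=-\infty$) is equivalent to $|\nu(t)|$ and grows at rate at least $2\gamma$. One takes $q$ to be this length along $U_t$, and $p$ to be the normal coordinate that preserves area. The hypotheses concern only the manifolds. They do not require one trajectory to remain distinguished, so they allow the replacement of the western DHT observed in \cite{mmr}.

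From now on $C$ and $c$ denote positive constants that depend only on $K$, $\gamma$, $r$ and the geometry at $t=0$. In particular they do not depend on $t_\pm$ or on $w$. We assume $\delta\le\delta_0$, with $\delta_0$ depending on the same data.

For $t\le0$ we have $V(0,0,t)=0$ and $\dot D=V(D,0,t)$, so $\gamma D\le\dot D\le KD$. Also $cD\le d\le CD$. The same holds for $t\geq0$ with time reversed. Hence
\begin{equation}\label{times}
|\{t:d(t)\ge\rho\}|\le CL,\qquad \int_{d<2\rho}d(t)\,dt\le C\rho .
\end{equation}

\subsection{The true lobe}

We define true transport by where particles come from and where they go. Take a point of $Q_t$, $t\le0$, and follow its \emph{true} trajectory backward until it reaches the boundary of the box or the time $t_-$. Set $\theta=1$ if $p>0$ there. Otherwise, or if the trajectory never stops, set $\theta=0$. Thus $\theta$ marks the fluid that arrived on the northern side. Following true trajectories forward in the boxes around $S_t$ gives a label $\xi$, which marks the fluid that leaves on the southern side.

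At $t=0$ we extend the labels to the rest of $\Omega$ by $\theta_0$ and $\xi_0$. The true lobe and its area are
\[
\Lambda'=\{x\in\Omega:\theta\xi=1\},\qquad A'=|\Lambda'| .
\]
If $w=0$ then $\Lambda'=\Lambda$, up to a null set.

Let $U'$ be the set of points at $t=0$ whose true trajectories stay in the box for all earlier times and, if $t_-$ is finite, start on $U_{t_-}$. Define $S'$ in the same way in forward time. On a finite window these sets are pieces of advected segments, as are the manifolds computed in \cite{mmr}.

The function $\zeta=\theta-\one_{p>0}$ marks the fluid that is on the wrong side of $U_t$. We measure it with the distance to $U_t$ as a weight, a device also used in uniqueness proofs for fluid interfaces \cite{fh}.

\begin{lemma}\label{l1}
For all $t\le0$, $\|p\,\zeta(\cdot,t)\|_{L^m(Q_t)}\le C_0\delta$, where $C_0=K/\gamma$. For $m=\infty$ the bound holds at every point.
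\end{lemma}

\begin{proof}
If $\zeta\ne0$ at a point, its true trajectory $x(s)$ has met $p=0$ at some time $s_*\le t$ since entering the box, or it has always been in the box. In the second case put $s_*=-\infty$. By (\ref{hyp}), $\frac{d}{ds}|p|\le-\gamma|p|+K|w|$. Therefore
\[
|p(t)|\le K\int_{s_*}^te^{-\gamma(t-s)}|w(x(s),s)|\,ds .
\]
For each $s$ the map $x(t)\mapsto x(s)$ is injective and preserves area. Minkowski's inequality finishes the proof.
\end{proof}

Let $Z=\{\zeta\ne0\}$ and $Z^*=Z\cap\{|p|>C_0\rho\}$. Chebyshev's inequality gives $|Z^*|\le(\delta/\rho)^m=\rho^2$, and $Z^*$ is empty if $m=\infty$. H\"older's inequality then gives $\int_{Z^*}|p|\le C_0\delta\rho^{2-2/m}=C_0\rho^3$. Combining this with (\ref{holder}), for any interval $I$ of length at most $3\rho$ the set $E=Z^*\cup(Z\cap\{q\in I\})$ satisfies
\begin{equation}\label{small}
|E|\le C\rho^2,\qquad\int_E(|p|+|w|)\le C\rho^3 .
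\end{equation}
Cutting at $|p|=C_0\delta^{m/(m+1)}$ instead gives
\begin{equation}\label{total}
|Z|\le C\delta^{m/(m+1)} .
\end{equation}

\section{The turnstile mechanism}

\subsection{Persistence and transport}

\begin{theorem}\label{t1}
Assume (H1) and (H2), and let $1\le m\le\infty$. For every error of size $\delta\le\delta_0$ the following hold.
\begin{enumerate}
\item[(i)] The lobe persists: $|\Lambda'\triangle\Lambda|\le C\delta^{m/(m+1)}$.
\item[(ii)] Its area satisfies
\begin{equation}\label{main}
\left|A'-A-\int_{t_-}^{t_+}\big[\bar\eta(a(t),t)-\bar\eta(b(t),t)\big]\,dt\right|\le C\rho^2L .
\end{equation}
\item[(iii)] If $m=\infty$, the boundary of $\Lambda'$ in $\Omega$ lies in $U'\cup S'$, and $U'$ meets $S'$ within $C\delta$ of each of $a(0)$ and $b(0)$.
\end{enumerate}
\end{theorem}

The remainder in (\ref{main}) is much smaller than the bound in (i). The reason is that misplaced fluid can be counted without being located. We keep a budget of it between $a(t)$ and $b(t)$, and the budget is uncertain only near these two points.

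\begin{lemma}\label{l2}
Extend $\zeta$ by zero outside the box. Then
\[
\left|\int_\Omega\zeta(\cdot,0)\,\xi_0-\int_{t_-}^0\big[\bar\eta(a,t)-\bar\eta(b,t)\big]\,dt\right|\le C\rho^2L .
\]
\end{lemma}

\begin{proof}
Let $H$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Let $\omega(p)$ be a smooth cutoff, equal to $1$ for $|p|\le r/2$ and to $0$ near $|p|=r$. Put
\[
\chi(q,t)=H\Big(\frac q\rho\Big)-H\Big(\frac{q-D(t)}\rho\Big),\qquad
B(t)=\int_{Q_t}\chi\,\omega\,\zeta\,dq\,dp .
\]
In the chart the error is $(w^q,w^p)=(-\partial_p\eta,\partial_q\eta)$. Let $\mathcal D=\partial_t+(V+w^q)\partial_q+(P+w^p)\partial_p$.

Inside the box $\theta$ is constant along true trajectories, so $\mathcal D\theta=0$ in distributions. The true normal velocity on $p=0$ is $\partial_q\eta$. As the true field is divergence free, for almost every $t$
\begin{equation}\label{budget}
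\dot B=\int\zeta\,\mathcal D(\chi\omega)\,dq\,dp-\int\chi\,\partial_q\eta(q,0,t)\,dq .
\end{equation}

\emph{The first term.} We have
\[
\mathcal DH\Big(\frac{q-D}\rho\Big)=\frac1\rho H'\Big(\frac{q-D}\rho\Big)\big[V(q,p,t)-V(D,0,t)+w^q\big].
\]
This vanishes for $|q-D|>\rho$ and is bounded by $C\rho^{-1}(\rho+|p|+|w|)$. The same is true of $\mathcal DH(q/\rho)$ near $q=0$. The function $\mathcal D\omega$ vanishes for $|p|<r/2$ and is bounded by $C(1+|w|)$. By (\ref{small}), the first term of (\ref{budget}) is at most $C\rho^2$ in absolute value.

\emph{The second term.} It equals $\int\partial_q\chi\,\eta(q,0,t)\,dq$. This is a weighted mean of $\eta$ on a segment centred at $a$, minus the same mean at $b$. The weights are at most $C/\rho$. Let $\Sigma$ be a coordinate square of side $C\rho$ about $a$ containing both the segment and the disc that defines $\bar\eta(a)$. By the trace and Poincar\'e inequalities in $W^{1,1}(\Sigma)$, both means differ from the mean over $\Sigma$ by at most $C\rho^{-1}\int_\Sigma|w|$. This is at most $C\rho^2$ by (\ref{holder}). The same holds at $b$. Hence
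\begin{equation}\label{rate}
\big|\dot B-\bar\eta(a,t)+\bar\eta(b,t)\big|\le C\rho^2 .
\end{equation}

\emph{The initial time.} Let $-\tau$ be the time at which $D=\rho$, or $t_-$ if there is no such time. Then $\tau\le CL$. If $-\tau=t_-$, then $B(-\tau)=0$. Otherwise $\chi(\cdot,-\tau)$ is supported in an interval of length $3\rho$, and $|B(-\tau)|\le C\rho^2$ by (\ref{small}). The earlier times contribute, by (\ref{holder}),
\[
\int_{t_-}^{-\tau}|\bar\eta(a,t)-\bar\eta(b,t)|\,dt\le C\rho\int_{t_-}^{-\tau}D\,dt\le C\rho^2 .
\]

\emph{The final time.} By (H1), in the strip $|p|\le C_0\rho$ the functions $\chi\omega$ and $\one_\Omega\xi_0$ agree except within $C\rho$ of the two corners. Outside the strip, $\zeta$ is supported in $Z^*$. So $|B(0)-\int_\Omega\zeta\xi_0|\le C\rho^2$. Integrating (\ref{rate}) from $-\tau$ to $0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
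Put $\tilde\zeta=\xi-\xi_0$ at $t=0$. Reversing time changes the sign of $\eta$ and exchanges $a$ with $b$. Thus (\ref{small}) and (\ref{total}) hold for $\tilde\zeta$, and Lemma \ref{l2} holds for $\int_\Omega\theta_0\tilde\zeta$ with the same integrand on $[0,t_+]$. Part (i) follows from (\ref{total}).

For (ii), write
\[
\theta\xi-\theta_0\xi_0=\zeta\xi_0+\theta_0\tilde\zeta+\zeta\tilde\zeta .
\]
The first two terms give the integral in (\ref{main}). Apart from a set of area $2\rho^2$, the third is supported in the intersection of the strips of half width $C_0\rho$ around $U_0$ and $S_0$. By transversality this intersection has area at most $C\rho^2$ in $\Omega$.

For (iii), we claim that $\theta$ is locally constant on $\Omega\setminus U'$. Outside the strip $|p|\le C_0\delta$ we have $\zeta=0$, and the claim is clear. Take a point in the strip and follow it backward. If it leaves the strip while inside the box, its label and those of its neighbours are given by the sign of $p$ there. Suppose it does not. At both ends of the strip the true flow points out of the box, with relative speed at least $\gamma r-C\delta>0$. The trajectory cannot have entered there, so it has stayed in the open box throughout the past. Either it belongs to $U'$, or $t_-$ is finite and $p(t_-)\ne0$. In the latter case its neighbours have the same label. This proves the claim, and the same argument applies to $\xi$ and $S'$. The statement on the boundary follows.

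Near a corner take coordinates $(X,Y)$ with $\theta_0=\one_{Y>0}$ and $\xi_0=\one_{X>0}$. The functions $(2\theta-1)\operatorname{dist}(\cdot,U')$ and $(2\xi-1)\operatorname{dist}(\cdot,S')$ are continuous. On the square $|X|,|Y|\le C\delta$, the first has opposite signs on the top and bottom sides, and the second on the left and right sides. By the Poincar\'e--Miranda theorem they have a common zero. It lies in $U'\cap S'$, since both sets are closed.
\end{proof}

\subsection{The remainder is optimal}

\begin{theorem}\label{t2}
Assume (H1) and (H2). For every $m\in[1,\infty]$, $\delta\le\delta_0$ and $\varepsilon>0$ there is a smooth error of size $\delta$, with compact support in space and time, such that
\[
|\eta|\le\varepsilon\qquad\text{and}\qquad A'\le A-c\rho^2L .
\]
The constant $c$ and a bounded time interval containing the support do not depend on $\varepsilon$.
\end{theorem}

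The integral in (\ref{main}) tends to zero with $\varepsilon$, so the remainder $\rho^2L$ is attained. The proof places a train of thin eddies at one corner of the lobe. Moving much area with a small Hamiltonian by cutting it into thin pieces is a known device, used for instance by Katok \cite{katok}.

\begin{proof}
\emph{Step 1: one group of eddies.} In the $(X,Y)$ plane let $\theta_0=\one_{Y>0}$ and $\xi_0=\one_{X>0}$. For a compactly supported area preserving diffeomorphism $k$ put
\[
W(k)=\int\theta_0\,(\xi_0\circ k-\xi_0) .
\]
Let $y=(X+Y)/\sqrt2$ and $z=(Y-X)/\sqrt2$. For an integer $n\geq1$ set $\kappa=1/(8n)$ and $z_i=-1/8+(2i-1)\kappa$. Fix a smooth function $\beta$ with $\beta'=1$ on $[0,1/2]$ and $\beta=0$ on $[1,\infty)$, and let
\[
G=\frac{\pi\kappa}2\sum_{i=1}^n\beta\Big(y^2+\frac{(z-z_i)^2}{\kappa^2}\Big).
\]
The terms are supported in ellipses with disjoint interiors, contained in $|z|\le1/8$ and in the square $|X|,|Y|<1$. We have $|G|\le C\kappa$ and $|\nabla G|\le C$.

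Let $k_0$ be the time one map of $\nabla^\perp G$. On each inner ellipse, where the argument of $\beta$ is at most $1/2$, it is the half turn $(y,z)\mapsto(-y,2z_i-z)$. The inner ellipses have total area $\pi/16$. Their part with $y>1/8$ has area at least $\pi/32-1/32$, and there the integrand of $W(k_0)$ equals $-1$. The integrand can be positive only on the triangle $|y|\le z\le1/8$, of area $1/64$. Hence, for every $n$,
\begin{equation}\label{one}
W(k_0)\le\frac{3-2\pi}{64}<-\frac1{20}.
\end{equation}

\emph{Step 2: coordinates carried by the flow.} Reversing time if necessary, assume $T=|t_-|$. Near $a(0)$ the curve $S_0$ is a graph $q=\sigma(p)$. The coordinates $X=q-\sigma(p)$, $Y=p$ preserve area, and in them $\theta_0$ and $\xi_0$ are as in Step 1. Let $X_t(x)$ and $Y_t(x)$ be the coordinates at time $0$ of the measured trajectory through $(x,t)$.

Put $N(t)=\exp\int_t^0\partial_qV(0,0,s)\,ds$. The linearised measured flow along $a$, from time $t$ to time $0$, is $(q,p)\mapsto(Nq+\tilde Np,\ p/N)$, where
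\[
|\tilde N(t)|=\left|\int_t^0\partial_pV(0,0,s)\frac{N(s)^2}{N(t)}\,ds\right|\le\frac{K}{2\gamma}N(t).
\]
Therefore, at $a(t)$,
\begin{equation}\label{grad}
|\nabla X_t|\le CN(t),\qquad|\nabla Y_t|\le C/N(t).
\end{equation}

Let $T'=\min\{T,c_1\log(1/\delta)\}$ and $\ell=c_2\rho$, with $c_1,c_2\le1$. Consider measured trajectories with $|X|,|Y|\le\ell e^{KT'}$. By Gronwall's inequality they stay within $C\ell e^{CT'}$ of $a(t)$ on $[-T',0]$. Along them $\nabla X_t$ and $\nabla Y_t$ differ from their values at $a(t)$ by at most $C\ell e^{CT'}$. We have $N\le e^{KT'}$ and $\ell\le\delta^{1/3}$. So if $c_1$ and $\delta_0$ are small, these trajectories stay in the box and (\ref{grad}) holds along all of them.

\emph{Step 3: the train.} Fix $\Delta\ge1$ with $4e^{-\gamma\Delta}\le1/40$. Let $t_j=-(j-1)\Delta$ and $N_j=N(t_j)$ for $j=1,\dots,J$, where $J=1+\lfloor(T'-1)/\Delta\rfloor\ge cL$. Let $\varphi_j$ be translates of one smooth bump of integral one, supported in $(t_j-1,t_j)$. Define
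\[
\eta(x,t)=\ell^2\sum_{j=1}^J\varphi_j(t)\,G\Big(\frac{X_t(x)}{\ell N_j},\frac{N_jY_t(x)}{\ell}\Big).
\]
At each time the support has area at most $4\ell^2$, and $|\nabla\eta|\le C\ell$ by (\ref{grad}). Thus $\|w\|_{L^m}\le C\ell^{1+2/m}\le\delta$ if $c_2$ is small. Also $|\eta|\le C\kappa\ell^2\le\varepsilon$ if $n$ is large.

In the coordinates $(X_t,Y_t)$ the measured flow is at rest. During the $j$th interval the true flow is the map $k_j$ obtained by conjugating $k_0$ with $(X,Y)\mapsto(\ell N_jX,\ell Y/N_j)$. This scaling preserves the quadrants, so $W(k_j)=\ell^2W(k_0)$. The map $k_j$ is supported in $|X|\le\ell N_j$, $|Y|\le\ell/N_j$.

With $k=k_1\circ\dots\circ k_J$, the true labels are $\theta=\theta_0\circ k^{-1}$ and $\xi=\xi_0$, almost everywhere. Hence $A'-A=W(k)$. For $k'=k_{j+1}\circ\dots\circ k_J$, a change of variables gives
\[
W(k_j\circ k')-W(k_j)-W(k')=\int\big(\theta_0\circ(k')^{-1}-\theta_0\big)(\xi_0\circ k_j-\xi_0).
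\]
The integrand is bounded by one and is supported in $|X|\le\ell N_j$, $|Y|\le\ell/N_{j+1}$. This rectangle has area at most $4\ell^2e^{-\gamma\Delta}\le\ell^2/40$. Summing over $j$ and using (\ref{one}), we get $W(k)\le-J\ell^2/40\le-c\rho^2L$.
\end{proof}

\subsection{The largest change in transport}

Let $\mathcal E(\delta)$ be the supremum of $|A'-A|$ over all errors of size $\delta$. For $m>2$ let
\[
c_m=\sup\{F(1,0)-F(0,0):\ \|\nabla F\|_{L^m(\mathbb R^2)}\le1\}.
\]
This is finite by Morrey's inequality, and $c_\infty=1$.

\begin{theorem}\label{t3}
Assume (H1) and (H2), and let $\delta\le\delta_0$. All integrals are over $[t_-,t_+]$, and the constants may now depend on $m$.
\begin{enumerate}
\item[(i)] If $2<m\le\infty$, then
\[
\mathcal E(\delta)=c_m\,\delta\int d(t)^{1-2/m}\,dt+O\big(\delta^{2m/(m+2)}L\big).
\]
\item[(ii)] If $m=2$, then
\[
\mathcal E(\delta)=\frac{\delta}{\sqrt\pi}\int\sqrt{\log_+\frac{d(t)}{\sqrt\delta}}\;dt+O(\delta L).
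\]
In particular, if $t_\pm=\pm\infty$ and $-|t|^{-1}\log d(t)\to\gamma_\pm$ as $t\to\pm\infty$, then
\[
\mathcal E(\delta)\sim\frac1{3\sqrt{2\pi}}\Big(\frac1{\gamma_-}+\frac1{\gamma_+}\Big)\,\delta\log^{3/2}\frac1\delta\qquad(\delta\to0).
\]
\item[(iii)] If $1\le m<2$, then $c\,\delta^{2m/(m+2)}L\le\mathcal E(\delta)\le C\delta^{2m/(m+2)}L$.
\item[(iv)] Let $m=\infty$, and admit only errors with $\sup_x\eta-\inf_x\eta\le\varepsilon$ at every time, where $\varepsilon>0$. With $I=\int\min\{\varepsilon,\delta d(t)\}\,dt$,
\[
\max\{I-C\delta^2L,\ c\,\delta^2L\}\le\mathcal E\le I+C\delta^2L .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{t1} it suffices to maximise the integral in (\ref{main}), and this can be done at each time separately. By (\ref{holder}) and (\ref{times}), the times with $d<2\rho$ contribute $O(\rho^2)$ to it. Because $d$ decays exponentially, they also contribute $O(\rho^2)$ to each leading term in the statement. The remaining times have measure at most $CL$.

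(i) Averaging does not increase $\|\nabla\eta\|_{L^m}$. By scaling and rotation, $|\bar\eta(a)-\bar\eta(b)|\le c_m\delta d^{1-2/m}$. Conversely, take a smooth $F$ that nearly attains $c_m$, and put
\[
\eta(x,t)=\delta\,d^{1-2/m}F\big(\mathcal R_t(x-b)/d\big),
\]
where the rotation $\mathcal R_t$ sends $a-b$ to $(d,0)$. This error has size $\delta$. Morrey's inequality gives $|\bar\eta-\eta|\le c_m\delta\rho^{1-2/m}=c_m\rho^2$, so the upper bound is attained up to the stated remainder.

(ii) Here $\rho^2=\delta$. Let $\mu$ be the uniform probability density on the disc of radius $\rho$ about $a$, minus the one about $b$. Let $\Psi$ be its logarithmic potential, so that $-\nabla^2\Psi=\mu$. Then
\[
\bar\eta(a)-\bar\eta(b)=\int\nabla\eta\cdot\nabla\Psi\le\delta\|\nabla\Psi\|_{L^2}.
\]
Equality holds for $\eta=\delta\Psi/\|\nabla\Psi\|_{L^2}$, which has a Lipschitz gradient. The mean of $\log|x-x'|$ is $\log\rho-1/4$ for two points of one disc, and $\log d$ for points of two disjoint discs. Hence, for $d\ge2\rho$,
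\[
\|\nabla\Psi\|_{L^2}^2=-\frac1{2\pi}\iint\log|x-x'|\,\mu(x)\mu(x')\,dx\,dx'=\frac1\pi\Big(\log\frac d\rho+\frac14\Big).
\]
Dropping the $1/4$ changes the integral by $O(\delta L)$. This gives the first formula. The second follows from $\int_0^{s/\gamma_\pm}\sqrt{s-\gamma_\pm t}\,dt=2s^{3/2}/(3\gamma_\pm)$ with $s=\frac12\log(1/\delta)$.

(iii) By Sobolev's inequality, $\eta(\cdot,t)$ is within $C\delta$ of a constant in $L^{2m/(2-m)}$. So $|\bar\eta(a)-\bar\eta(b)|\le C\delta\rho^{1-2/m}=C\rho^2$, which gives the upper bound. The lower bound is Theorem \ref{t2}.

(iv) We have $|\bar\eta(a)-\bar\eta(b)|\le\min\{\varepsilon,\delta d\}$. The function $\min\{\varepsilon,\delta|x-b(t)|\}$, mollified at scale $\delta$, attains this bound up to $O(\delta^2)$ at each time. The other lower bound is Theorem \ref{t2}.
\end{proof}

\subsection{Ekman currents}\label{ekman}

Suppose that $w=\nabla^\perp\eta+w_E$, with $\eta$ as before and $|w_E|,|\operatorname{div}w_E|\le\delta$ in the boxes. Then Theorem \ref{t1} still holds, with the area taken at $t=0$ and with
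\[
\int_{t_-}^0\mathcal F_U(t)\,dt+\int_0^{t_+}\mathcal F_S(t)\,dt
\]
added to the integral in (\ref{main}). Here $\mathcal F_U$ is the flux of $w_E$ out of the lobe across the unstable arc between $a(t)$ and $b(t)$. The term $\mathcal F_S$ is its flux into the lobe across the stable arc.

The proof changes in three places. In Lemma \ref{l1} the Jacobian of the true flow is at most $e^{\delta(t-s)}$, which only changes $C_0$ when $\delta\le\gamma/2$. Next, (\ref{budget}) gains the term $\int\chi\omega\zeta\operatorname{div}w_E$, which is at most $C\delta^{1+m/(m+1)}\le C\rho^2$ by (\ref{total}). Finally, it gains $-\int\chi\,w_E^p(q,0,t)\,dq$. This differs from $\mathcal F_U$ by at most $C\delta\rho\le C\rho^2$, and the times before $-\tau$ contribute at most $C\delta\rho$ to the integral of $\mathcal F_U$.

\section{Conclusions}

We have proved the robustness of the turnstile that was expected in \cite{mmr}, for transverse lobes of uniformly hyperbolic manifolds. It holds for a much larger class of errors than structural stability allows. The leading error in transport is computed from the two intersection trajectories, which are already known once the lobes have been drawn. For a sequence of lobes the errors add, each lobe being taken at its own origin of time.

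The bounds show what must be known about an altimeter product. A uniform bound on the velocity error gives the error bar $\delta\int|a-b|\,dt$, which is exact to leading order. A root mean square bound costs a factor $\log^{3/2}(1/\delta)$. A bound on the height error reduces the leading term, but it cannot remove a change of order $\delta^2\log(1/\delta)$ caused by fine eddies at the corners of the lobe.

These results are analytical. We have not reprocessed the 2003 data, nor evaluated $K$, $\gamma$ and $\delta_0$ for those lobes, and we do not claim that the errors of that product are below $\delta_0$. The constants also deteriorate as the manifolds approach a tangency, so the theorems do not describe the breakdown of the turnstile reported in \cite{mmr} at the end of May 2003.

\begin{thebibliography}{99}
\bibitem{bal06} S. Balasuriya, Cross-separatrix flux in time-aperiodic and time-impulsive flows, Nonlinearity 19 (2006), 2775.
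\bibitem{bal16} S. Balasuriya, Impulsive perturbations to differential equations: stable/unstable pseudo-manifolds, heteroclinic connections, and flux, Nonlinearity 29 (2016), 3897.
\bibitem{bal20} S. Balasuriya, Stochastic sensitivity: a computable Lagrangian uncertainty measure for unsteady flows, SIAM Rev. 62 (2020), 781.
\bibitem{bf} S. Balasuriya and M. D. Finn, Energy constrained transport maximization across a fluid interface, Phys. Rev. Lett. 108 (2012), 244503.
\bibitem{cdl} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna--Lions flow, J. Reine Angew. Math. 616 (2008), 15.
\bibitem{fh} J. Fischer and S. Hensel, Weak--strong uniqueness for the Navier--Stokes equation for two fluids with surface tension, Arch. Ration. Mech. Anal. 236 (2020), 967.
\bibitem{gmw} G. Garc\'ia-S\'anchez, A. M. Mancho and S. Wiggins, A bridge between invariant dynamical structures and uncertainty quantification, arXiv:2103.05439.
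\bibitem{gl} M. Gidea and R. de la Llave, Global Melnikov theory in Hamiltonian systems with general time-dependent perturbations, arXiv:1710.01849.
\bibitem{haller} G. Haller, Lagrangian coherent structures from approximate velocity data, Phys. Fluids 14 (2002), 1851.
\bibitem{mm} J. A. Jim\'enez Madrid and A. M. Mancho, Distinguished trajectories in time dependent vector fields, Chaos 19 (2009), 013111.
\bibitem{kh} B. Kasz\'as and G. Haller, Universal upper estimate for prediction errors under moderate model uncertainty, arXiv:2007.07330.
\bibitem{katok} A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems, Math. USSR Izv. 7 (1973), 535.
\bibitem{mm88} R. S. MacKay and J. D. Meiss, Relation between quantum and classical thresholds for multiphoton ionization of excited atoms, Phys. Rev. A 37 (1988), 4702.
\bibitem{mmp} R. S. MacKay, J. D. Meiss and I. C. Percival, Transport in Hamiltonian systems, Physica D 13 (1984), 55.
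\bibitem{mw} N. Malhotra and S. Wiggins, Geometric structures, lobe dynamics, and Lagrangian transport in flows with aperiodic time-dependence, with applications to Rossby wave flow, J. Nonlinear Sci. 8 (1998), 401.
\bibitem{mmr} C. Mendoza, A. M. Mancho and M.-H. Rio, The turnstile mechanism across the Kuroshio current: analysis of dynamics in altimeter velocity fields, arXiv:1003.0377.
\bibitem{mos} B. A. Mosovsky and J. D. Meiss, Transport in transitory dynamical systems, SIAM J. Appl. Dyn. Syst. 10 (2011), 35.
\bibitem{rlw} V. Rom-Kedar, A. Leonard and S. Wiggins, An analytical study of transport, mixing and chaos in an unsteady vortical flow, J. Fluid Mech. 214 (1990), 347.
\end{thebibliography}

\end{document}
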